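# Uniqueness of the dilogarithm identity on moduli spaces of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the identities on closed hyperbolic surfaces whose terms are indexed by simple closed geodesics, 3-holed spheres and 1-holed tori, are independent of the genus, and decay at the natural rate. Modulo consequences of Mirzakhani's identity, there is exactly one up to scale: the dilogarithm identity of Luo and Tan. In particular, no such identity involves simple closed geodesics alone.

## 1. Introduction

### 1.1. Statement of results

McShane [10] discovered a series in the lengths of simple closed geodesics whose sum is the same for all hyperbolic surfaces with a cusp. It was extended to geodesic boundaries and cone points in [12], [13], and Mirzakhani used it to compute Weil–Petersson volumes. Closed surfaces were first treated in genus 2 [11], [13]. Luo and Tan [9], building on work of Bridgeman [2], then found a dilogarithm identity on every closed surface. See [3], [6], [7] for related results.

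Luo and Tan suggested that many other identities might exist. They also asked whether a simpler decomposition, indexed by simple closed geodesics, gives a length identity. In this paper we address both questions.

All surfaces are oriented. A *piece* of a hyperbolic surface $X$ is a simple closed geodesic $\gamma$, or an embedded compact 3-holed sphere $P$ or 1-holed torus $T$ with geodesic boundary. Write $L(\Sigma)$ for the total boundary length of a piece $\Sigma$, with $L(\gamma)=2l(\gamma)$. A real function of the isometry type of a piece is a triple $F=(h,f,g)$, and we put
$$\Theta_F(X)=\sum_\gamma h(l(\gamma))+\sum_P f(P)+\sum_T g(T).$$
We call $F$ an *identity* if, for all sufficiently large $n$, the function $\Theta_F$ is a constant $K(n)$ on the moduli space of closed surfaces of genus $n$.

We call $F$ *admissible* if $f$ is a $C^1$ function of the three boundary lengths and the following holds. For all $l_0,\eta>0$ there is $C$ such that
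$$|F(\Sigma)|\le Ce^{-(1-\eta)L(\Sigma)/2},\qquad |\nabla f(P)|\le Ce^{-(1-\eta)L(P)/2} \tag{1}$$
on all pieces with no closed geodesic shorter than $l_0$. The number of pieces of $X$ with $L\le t$ grows polynomially, so $\Theta_F(X)$ then converges absolutely.

Two kinds of identities are known. One is the Luo–Tan identity $F_0=(0,f_0,g_0)$. For the other, cut $X$ along $\gamma$, multiply Mirzakhani's identity by an arbitrary weight $u(l(\gamma))$, and sum over $\gamma$. This gives an identity $F_u$ with sum zero. Both are written out in §2. Our main result says that there are no others.

**Theorem 1.1.** *Every admissible identity $F=(h,f,g)$ has the form*
$$F=aF_0+F_u,\qquad a\in\mathbb R,\quad u(l)=-h(l)/2l.$$
*In particular:*

1. *if $h=0$, then $(f,g)$ is a constant multiple of the Luo–Tan pair $(f_0,g_0)$;*
2. *if $f=0$, then $F=0$.*

The decomposition proposed at the end of [9, §3] is the following. Let $U(\gamma)$ be the set of unit vectors whose geodesic ray first closes up in a loop homotopic to $\gamma$, and let $\mu$ be the Liouville measure. The question is whether $\mu(U(\gamma))$ is determined by $l(\gamma)$ and the topology. It is not.

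**Theorem 1.2.** *There are $c,C>0$ with the following property. For all large $n$, the closed surface of genus $n$ carries a simple closed curve $\gamma$ and two hyperbolic metrics, both giving $\gamma$ length $1$, such that $\mu(U(\gamma))\ge c\log n$ in the first and $\mu(U(\gamma))\le C$ in the second.*

**Remarks.**

1. Nothing is assumed about the form of $f$ and $g$, or about $K(n)$. The dilogarithm is forced, and so is the proportionality of $K(n)$ to the area.
2. The Luo–Tan terms satisfy (1), by Proposition 2.2. Condition (1) allows arbitrary polynomial factors in the lengths, and arbitrary behavior as a length tends to zero.
3. The closest earlier result we know is [9, Appendix A2], where several rules for growing geodesics are shown to give the same identity. A non-existence theorem for identities on Outer space is proved in [8].
4. Our proof needs the same functions in all large genera. It does not classify identities which hold in only one genus, or whose terms decay more slowly than (1).

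### 1.2. Basic idea of the proof

The difficulty is to extract a single term from an infinite series. Given a 3-holed sphere $Z$, we glue to each boundary curve a *cap*: a surface of large genus whose handles all lie behind a collar of width about $R$. Pieces inside a cap contribute a function of one boundary length only.

A simple geodesic which reaches the handles is very unlikely to stay simple long enough to return. Hence, up to an exponentially small error, the only pieces crossing $\partial Z$ that matter are 3-holed spheres shaped like long barbells. This expresses $f(Z)$ through the asymptotics of $f$ as one boundary length tends to infinity.

The expression must hold for all choices of the collar widths. This gives convolution equations for the asymptotics, which we solve.

### 1.3. Extension to surfaces with boundary

The same method shows that Mirzakhani's identity, recalled in (3) below, is unique.

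**Theorem 1.3.** *Suppose that (3) holds, for all surfaces as there, with functions $\mathcal D',\mathcal R'$ in place of $\mathcal D,\mathcal R$. Assume that $\mathcal D'(x,y,z)$ is $C^1$ and symmetric in $y,z$. Assume also that for every $\eta>0$,*
$$|\mathcal D'|+|\nabla\mathcal D'|=O(e^{-(1-\eta)(y+z)/2}),\qquad \mathcal R'(x,y,z)=O(e^{-(1-\eta)z/2})$$
*when the lengths are bounded below, locally uniformly in $x$ and in $(x,y)$ respectively. Then $\mathcal D'=\mathcal D$ and $\mathcal R'=\mathcal R$.*

### 1.4. Plan of the paper

In §2 we define the known identities and estimate their terms. In §3 we construct the caps and discard most of the crossing pieces. In §4 we identify the remaining ones and sum over them. In §5 we solve the resulting equations and prove Theorems 1.1 and 1.3. Theorem 1.2 is proved in the appendix.

Throughout, $C$ and $c$ are positive constants which may change from line to line. A geodesic segment is *simple* if its interior embeds in the surface.

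## 2. Definitions of the functions

### 2.1. The Luo–Tan identity

Let $P$ have boundary curves $\beta_1,\beta_2,\beta_3$ of lengths $l_1,l_2,l_3$. The shortest arc from $\beta_i$ to $\beta_j$ is a *seam*, and its length is $m_{ij}$. For $\{i,j,k\}=\{1,2,3\}$, put $x_i=e^{-l_i}$ and $y_k=\tanh^2(m_{ij}/2)$.

We use three facts from [9].

- The sum is $\Theta_{F_0}(X)=4\pi^2|\chi(X)|$.
- For a 3-holed sphere or 1-holed torus $\Sigma$, the term $F_0(\Sigma)$ is the Liouville measure of a set of unit vectors. Each of them is tangent to a simple segment in $\Sigma$ whose two ends lie on the segment itself. Moreover $\partial\Sigma$ is homotopic to a union of boundary components of a neighborhood of that segment, so the segment has length at least $L(\Sigma)/2$.
- With $\mathcal L$ the Rogers dilogarithm,
$$f_0(P)=4\sum_{i\ne j}\Big[2\mathcal L\Big(\frac{1-x_i}{1-x_iy_j}\Big)-2\mathcal L\Big(\frac{1-y_j}{1-x_iy_j}\Big)-\mathcal L(y_j)-\mathcal L\Big(\frac{(1-y_j)^2x_i}{(1-x_i)^2y_j}\Big)\Big].$$
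The last argument equals $1/\cosh^2(p_k/2)$, where $p_k$ is the length of the simple orthogeodesic from $\beta_k$ to itself.

Put $w_k=e^{(l_k-l_i-l_j)/2}$. The cosine rule for right-angled hexagons gives
$$y_k=\frac{w_k(1+w_i)(1+w_j)}{(1+w_k)(1+w_1w_2w_3)},\qquad 1-y_k=\frac{(1-x_i)(1-x_j)}{(1+w_k)(1+w_1w_2w_3)}. \tag{2}$$

### 2.2. Identities derived from Mirzakhani's

Put
$$\mathcal D(x,y,z)=2\log\frac{1+e^{(x-y-z)/2}}{1+e^{-(x+y+z)/2}},\qquad \mathcal R(x,y,z)=\tfrac12\big(\mathcal D(x,y,z)+\mathcal D(x,-y,z)\big).$$
Consider a compact hyperbolic surface, other than a 3-holed sphere, with geodesic boundary curves $\beta_1,\dots,\beta_r$ of lengths $l_1,\dots,l_r$. Mirzakhani [12] proved that
$$\sum_{\{\alpha,\alpha'\}}\mathcal D(l_1,l(\alpha),l(\alpha'))+\sum_{j\ge2}\sum_\alpha\mathcal R(l_1,l_j,l(\alpha))=l_1. \tag{3}$$
The sums are over the interior simple closed geodesics which cut off a 3-holed sphere together with $\beta_1$, respectively with $\beta_1$ and $\beta_j$.

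Write $\mathcal D_i=\mathcal D(l_i,l_j,l_k)$. For a function $u$, define $F_u=(h_u,f_u,g_u)$ by
$$h_u(l)=-2l\,u(l),\qquad f_u(P)=\sum_{i=1}^3u(l_i)\mathcal D_i,$$
$$g_u(T)=L\,u(L)+2\sum_{A}u(l(A))\,\mathcal R(l(A),l(A),L).$$
Here $L=L(T)$, and $A$ runs over the interior simple closed geodesics of $T$. Applying (3) on both sides of every simple closed geodesic shows that $\Theta_{F_u}=0$, provided $h_u$ satisfies (1).

For later use, put $\pi_{ij}=2\log\coth(m_{ij}/2)$. By (2),
$$\pi_{ij}+\pi_{ik}=l_i-\mathcal D_i. \tag{4}$$

### 2.3. Size of the terms

**Lemma 2.1.** *Let $\Sigma$ be a 3-holed sphere or 1-holed torus with no closed geodesic shorter than $l_0$, and let $L=L(\Sigma)$. The following hold with constants depending only on $l_0$.*

1. *$\Sigma$ deformation retracts to an embedded graph with at most three geodesic edges, all vertices of valence at least three, and length at most $L/2+C$.*
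2. *$\Sigma$ has at most $C(1+t)^C$ simple closed geodesics of length at most $t$.*
3. *The vectors tangent to simple segments of length $t$ in $\Sigma$ have measure at most $C(1+L+t)^Ce^{-t}$.*

*Proof.* Take the cut locus of $\partial\Sigma$. The area of $\Sigma$ is $2\pi$ and its injectivity radius is bounded below, so every point is within bounded distance of $\partial\Sigma$. Each edge is therefore at most a constant longer than either of its two projections to $\partial\Sigma$. These projections tile $\partial\Sigma$, which proves part 1.

The orthogeodesics dual to the edges have bounded length and cut $\Sigma$ into discs. A segment of length $t$ crosses them $O(1+t)$ times. As in Birman–Series [1], the cutting sequence of a simple segment is determined by the number of strands of each type in the discs and by the positions of its two ends. So there are polynomially many cutting sequences, which gives part 2.

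Each disc is covered by $O(1+L)$ unit balls. Hence there are $C(1+L+t)^C$ pairs of unit balls in $\mathbb H^2$ such that every simple segment of length $t$ has a lift joining one of the pairs. Each pair contributes measure $O((1+t)e^{-t})$. ∎

We call the graph in part 1 the *spine* of $\Sigma$. A closed geodesic is its own spine.

**Proposition 2.2.** *The identity $F_0$ is admissible. If $h_u$ satisfies (1), then so does $g_u$.*

*Proof.* The bound on $F_0$ is part 3 of Lemma 2.1 with $t=L/2$.

Let $v$ be any argument of $\mathcal L$ in the formula for $f_0$. We use (2) and the standard formula
$$\sinh^2\tfrac{p_k}2\,\sinh^2\tfrac{l_k}2=\cosh^2\tfrac{l_i}2+\cosh^2\tfrac{l_j}2+2\cosh\tfrac{l_1}2\cosh\tfrac{l_2}2\cosh\tfrac{l_3}2 .$$
They show that $v/(1-v)$ is a quotient of products of factors $1-e^{-l_i}$ and positive combinations of exponentials of linear forms in the $l_i$. Its argument is therefore small when $\operatorname{Re}l_i\ge l_0/2$ and all $|\operatorname{Im}l_i|$ are small. So $f_0$ is bounded and holomorphic on such a tube, and each of its derivatives is bounded on a smaller one. The Landau–Kolmogorov inequality on small real balls now gives $|\nabla f_0|\le C_r(\sup|f_0|)^{1-1/r}$ for every $r$. This proves the gradient bound.

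For $g_u$, use part 2 of Lemma 2.1 together with $\mathcal R(l,l,L)\le\min(l,e^{l-L/2})$. ∎

## 3. Isolating a subsurface

### 3.1. Caps

Fix a 1-holed torus $T_0$ with boundary length $1$. Take the hyperbolic annulus with geodesic boundaries of lengths $1$ and $l/N$ and one cone point of ang $2\pi/N$. Glue $T_0$ to its first boundary, with twist zero, and call the result $O(l,N)$.

The *cap* $Y(l,N)$ is the $N$-fold cyclic cover of $O(l,N)$ which is branched at the cone point and trivial over $T_0$. It is a smooth hyperbolic surface of genus $N$ with one boundary geodesic, of length $l$.

As $N\to\infty$, the surface $O(l,N)$ converges to a twice-punctured torus $O$. Let $\widehat O$ be the corresponding infinite cyclic cover of $O$. The *first cusp* is the one coming from the boundary.

For large $N$, the cap contains an embedded boundary collar of width $\log(N/l)$. It also contains a disjoint disc of radius $\log N-2$ about the branch point. Let $W$ be the closed complement of these two regions. Its quotient by the cyclic group converges to the complement of two horoballs in $O$. We also write $W$ for the preimage of this limit in $\widehat O$.

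Now fix $Z$ to be a 3-holed sphere, a 1-holed torus, or a circle regarded as having two boundary curves. Glue a cap $Y_i=Y(l_i,N_i)$ to each boundary curve $\beta_i$ of $Z$, with any twist, to obtain a closed surface $X$. Put
$$R_i=\log(N_i/l_i),$$
and assume that $|R_i-R|\le2$ for all $i$, with $R$ large.

Let $W\subset X$ be the union of the sets $W$ in the caps, and let $Z^+$ be the union of $Z$ and the collars. Constants may depend on $Z$ but not on the $N_i$. The injectivity radii of $X$ and $\widehat O$ are bounded below.

### 3.2. Counting simple segments

In this subsection the surface is $X$ or $\widehat O$. For $p$ in its universal cover $\mathbb H^2$, let $\varrho(p)$ be the distance from the image of $p$ to $W$.

Fix a maximal $1$-separated set in $\mathbb H^2$, and call its elements *net points*. Say that $q$ is a *$t$-step* from $p$ if $\lfloor d(p,q)\rfloor=t$ and some simple segment lifts to one joining $B(p,1)$ to $B(q,1)$.

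**Lemma 3.1.** *There are $\theta,c>0$ such that at most $Ce^t\min(1,e^{\theta\varrho(p)-ct})$ net points are $t$-steps from $p$.*

The proof uses a drift function, in the manner of [5].

*Proof.* The bound $Ce^t$ is an area bound.

Fix a non-simple closed geodesic in $T_0$, and call the lifts of its copies *traps*. Every point over $W$ is within bounded distance of a trap. Say that a ray from $p$ is *dead* once it has run within distance $1$ of a trap for time $t_*$. Choose $t_*$ so large that no segment with endpoints within distance $3$ of those of a dead initial segment is simple. This is possible because such a segment follows the trap very closely for several periods. It suffices to prove that the rays alive at time $t$ have visual measure at most $Ce^{\theta\varrho(p)-ct}$.

Fix a large $\tau$ with $e^\tau$ an integer. Divide the circle of directions at $p$ into $e^{j\tau}$ equal arcs of *generation* $j$, each generation refining the previous one. For an arc $J$ of generation $j$, let $p_J$ be the point at distance $j\tau$ on its middle ray. The $e^\tau$ children $J'$ of $J$ give uniformly separated points $p_{J'}$ at distance $\tau+O(1)$ from $p_J$.

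(i) *If $\varrho(p_J)>2\tau$, the mean of $\varrho(p_{J'})$ over the children is at most $\varrho(p_J)-1$.*

Consider a component of the preimage of the complement of $W$. On it, up to a bounded error, $\varrho$ is a constant minus the distance to a point, to a lift of $Z$, or (as a Busemann function) to a point at infinity. Starting anywhere, this distance increases by at least $3\tau/4$ in time $\tau$, except in a set of directions whose measure tends to $0$ uniformly as $\tau\to\infty$. Indeed, far from the convex set its shadow is small. Within bounded distance of it, one uses compactness and the fact that its limit set has measure zero. So for large $\tau$, nine tenths of the children decrease $\varrho$ by at least $\tau/2$. The others increase it by at most $\tau+O(1)$.

(ii) *There is $m$ such that, if $\varrho(p_J)\le2\tau$, then some descendant of $J$, $m$ generations later, consists of rays already dead.*

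Choose a descendant in the middle of $J$, a large fixed number of generations down. By (i), within boundedly many further generations it has a descendant $J''$ with $\varrho(p_{J''})\le2\tau$. A trap passes within bounded distance of $p_{J''}$, so one of its endpoints lies in the middle half of $J$. Rays close enough to this endpoint die within a bounded further time.

Now follow a random direction. Go down one generation in case (i), and $m$ generations in case (ii). Consider the quantity equal to $e^{\theta\varrho(p_J)}$ if $J$ contains a live ray, and to $0$ otherwise. The changes in $\varrho$ are bounded. So for small $\theta$, each move multiplies the expectation of this quantity by at most a fixed number less than $1$. This gives the required bound. ∎

**Corollary 3.2.** *Fix $p_0$. Consider sequences of net points $p_1,\dots,p_r$, with $r\le 8$, in which $p_j$ is a $t_j$-step from a prescribed earlier point. With $S=\sum t_j$, the number of such sequences is at most $Ce^S\min(1,e^{\varrho(p_0)-cS})$.*

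*Proof.* At the start of step $j$, we have $\varrho\le\varrho_j:=\varrho(p_0)+t_1+\dots+t_{j-1}+8$. Let $E$ be the maximum of $0$ and the numbers $ct_j-\theta\varrho_j$. Lemma 3.1 bounds the count by $Ce^{S-E}$. Induction on $j$ gives $S\le C(E+\varrho(p_0)+1)$, and the claim follows. ∎

### 3.3. Crossing pieces

A piece of $X$ is *crossing* if it lies neither in $Z$ nor in a cap. Its spine $\Gamma$ cannot be homotoped into $Z$ or into a cap. So $\Gamma$ meets both $W$ and $\partial Z$.

Choose a root $p\in\Gamma\cap\partial Z$. A *trail* is a path in $\Gamma$ which starts at $p$ and covers no interval twice. Fix a small $\varepsilon>0$. Call the piece *direct* if every trail which reaches $W$ ends within time $\varepsilon R$ of first doing so.

**Proposition 3.3.** *For sufficiently small $\eta>0$, the sum of $e^{-(1-\eta)L(\Sigma)/2}$ over the crossing pieces that are not direct is $O(e^{-cR})$.*

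*Proof.* Choose a maximal trail violating the condition, and subdivide it at its first point in $W$. Cut $\Gamma$ open at vertices to get a tree which contains the trail and consists of at most eight simple segments. Lift the tree with its root in one of boundedly many fixed unit balls, and replace its vertices by nearby net points.

The deck transformations which reglue the tree generate $\pi_1(\Sigma)$. The net points determine them, and hence $\Sigma$, up to boundedly many choices.

Fix the combinatorial type and the step lengths, and let $S$ be the sum of the step lengths. By Corollary 3.2 there are at most $Ce^Se^{R-cS}$ pieces with these data. Alternatively, apply the corollary only to the part of the trail after it reaches $W$, and use the area bound on the other steps. This gives at most $Ce^Se^{-c\varepsilon R}$ pieces.

By Lemma 2.1, $L(\Sigma)/2\ge S-C$. The sum is therefore at most
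$$C\sum_{S\ge0}(1+S)^8e^{\eta S}\min\big(e^{R-cS},e^{-c\varepsilon R}\big),$$
which is exponentially small in $R$ when $\eta$ is small. ∎

A *barbell* is a graph consisting of two loops joined by a bar.

**Lemma 3.4.** *A direct piece is a 3-holed sphere whose spine is a barbell. Each loop of the barbell is of one of two kinds:*

- *near: the loop and a trail to it lie in $Z^+$;*
- *far: a trail to the loop runs in $Z^+$ up to a point within $\varepsilon R$ of $W$, and the rest of the trail, including the loop, has length at most $2\varepsilon R$.*

*At least one loop is far.*

*Proof.* Suppose $\Gamma$ has no separating edge. Then some closed trail passes through $W$, and it needs time at least $R-2$ to return to $p$. This is excluded. So $\Gamma$ is a barbell, and its neighborhood is a 3-holed sphere.

For each loop, take a trail which goes to the loop and around it. If it misses $W$, the loop is near. If it first meets $W$ on the bar, the loop is far.

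Suppose instead that it first meets $W$ on the loop. The trail ends at the vertex of the loop, so this vertex is within $\varepsilon R$ of $W$. Going around in both directions shows that the loop has length at most $2\varepsilon R$. So the loop is again far. Finally, $\Gamma$ meets $W$, so some loop is far. ∎

## 4. Identifying the surviving pieces

### 4.1. Lassos

A *lasso* $\lambda$ in $\widehat O$ consists of a simple closed geodesic and a simple ray which leaves it orthogonally, does not meet it again, and goes out the first cusp. Let $l_\lambda$ be the length of the closed geodesic. Let $t_\lambda$ be the signed length of the ray up to the horocycle in $\partial W$ at its ideal endpoint.

Put $|\lambda|=l_\lambda+|t_\lambda|$. Let $\Lambda$ be the set of lassos modulo the deck group $\mathbb Z$ of $\widehat O\to O$.

**Lemma 4.1.** *For some $c>0$, we have $\sum_{\lambda\in\Lambda}e^{-t_\lambda-l_\lambda+c|\lambda|}<\infty$.*

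*Proof.* Suppose $t_\lambda\ge0$. The ray, read backwards from the horocycle, and the closed geodesic form a chain of two simple segments starting in $W$. Modulo $\mathbb Z$, the starting point lies in a bounded set. By Corollary 3.2, at most $Ce^{(1-c)S}$ such lassos have $|\lambda|\le S$.

Suppose $t_\lambda<0$. A lift of the closed geodesic then passes through the horoball $B$ at the end of the ray, for time $2|t_\lambda|+O(1)$. The rest of one period is a simple segment from $\partial B$ to a translate $\gamma B$, of length $S=l_\lambda-2|t_\lambda|+O(1)$. The stabilizer of $B$ in $\pi_1(\widehat O)$ is trivial. So the endpoints of this segment determine $\gamma$, and hence the lasso, and nearby net points do so up to boundedly many choices.

By Lemma 3.1, at most $Ce^{(1-c)S}$ lassos correspond to a given integer part of $S$. Each has $e^{-t_\lambda-l_\lambda}\asymp e^{-S-|t_\lambda|}$ and $|\lambda|=S+3|t_\lambda|+O(1)$. The sum therefore converges in both cases. ∎

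Put $\Lambda_R=\{\lambda\in\Lambda:|\lambda|\le10\varepsilon R\}$. We transplant these lassos to the caps.

The collar in $O(l_i,N_i)$ has metric $dr^2+e^{-2R_i}\cosh^2r\,d\vartheta^2$, and the cone has metric $dr^2+(2\pi/N_i)^2\sinh^2r\,d\vartheta^2$, with $\vartheta\in\mathbb R/\mathbb Z$. The rest of the surface depends smoothly on $\cosh(l_i/2N_i)$ and $\cos(\pi/N_i)$. So, for small $\varepsilon$, the $20\varepsilon R$-neighborhoods of the images of $W$ in $O(l_i,N_i)$ and in $O$ are $(1+O(e^{-R}))$-bilipschitz. Also, a ball of radius $20\varepsilon R$ about a point of $W$ meets at most $e^{R/2}$ consecutive fundamental domains of the cyclic group.

Each $\lambda\in\Lambda_R$ therefore gives $N_i$ lassos in $Y_i$, with the ray replaced by a perpendicular to $\beta_i$. They have the following properties.

- The loop has length $l_\lambda+O(e^{-cR})$.
- The perpendicular has length $R_i+t_\lambda+O(e^{-cR})$.
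- The feet of the perpendiculars are equally spaced on $\beta_i$, at distance $e^{-R_i}$.
- Each lasso lies in a sector of the cap over an interval of $\beta_i$ of length $O(e^{-R/2})$.

Different elements of $\Lambda_R$ give different lassos. Every far loop in Lemma 3.4, together with the end of its bar, is homotopic to one of them.

### 4.2. Barbells

Let $Z$ be a circle or a 3-holed sphere, and fix a lift $\widetilde Z\subset\mathbb H^2$. Parametrize each boundary geodesic $\tilde\beta$ of $\widetilde Z$ by arclength $s$. Let $B(s)$ be the horoball tangent to $\tilde\beta$ at $s$ from outside $\widetilde Z$.

Lifting the transplanted lassos from $\tilde\beta$ gives geodesics behind $\tilde\beta$, which we call *far axes*. Suppose a far axis $A$ has distance $r$ from $\tilde\beta$ and foot $s$. Let $p$ lie at distance $y$ on the other side of $\tilde\beta$, with foot $s'$. Then
$$\sinh d(p,A)=\sinh r\cosh y\cosh(s-s')+\cosh r\sinh y,$$
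and consequently
$$d(p,A)=r+d(p,B(s))+O(e^{-r}). \tag{5}$$

The distances we need are as follows.

- If $Z$ is a circle, the horoballs $B(s')$ and $B(s'+s)$ on opposite sides are at distance $\delta_0(s)=2\log\cosh(s/2)$.
- Suppose a seam of length $m$ ends at $s=0$. The boundary geodesic at its other end is at distance $\delta_m(s)=\log(\cosh m+\sinh m\cosh s)$ from $B(s)$.
- For each of the six simple orthogeodesics $\sigma$ of a 3-holed sphere, fix a lift. Let $\delta_\sigma(s,s')$ be the distance between the horoballs at its two ends. This function is Lipschitz and is at least $|s|+|s'|-C$.

Let $\Omega_\sigma$ be the set of $(s,s')$ for which the geodesic joining the two horoball centers is simple in $Z$ completed by funnels. Define
$$I_mw(t)=\int_{\mathbb R}w(t+\delta_m(s))e^{-\delta_m(s)}\,ds\qquad(m\ge0),$$
$$J_\sigma w(t)=\iint_{\Omega_\sigma}w(t+\delta_\sigma)e^{-\delta_\sigma}\,ds\,ds'.$$
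For the constant function $1$ we have $I_01=4$ and $I_{m_{ij}}1=\pi_{ij}$.

**Lemma 4.2.** *If $\sigma$ joins different boundary curves, then $\Omega_\sigma=\mathbb R^2$. If it joins $\beta_j$ to itself, then $\Omega_\sigma$ is a diagonal strip. Moreover,*
$$\sum_\sigma J_\sigma1=2\sum_jl_j+2\sum_{i\ne j}\big(1-\coth(l_i/2)\big)\pi_{ij}. \tag{6}$$

*Proof.* Let $\xi,\xi'$ be the horoball centers in the upper half-plane. Then $e^{-\delta_\sigma}ds\,ds'=4\,d\xi\,d\xi'/(\xi-\xi')^2$.

The ends of a seam can be moved freely along their boundary curves without creating crossings. So for the seam from $\beta_i$ to $\beta_j$ we get $\Omega_\sigma=\mathbb R^2$ and $J_\sigma1=4\pi_{ij}$.

Now let $\sigma$ join $\beta_j$ to itself. The arc stays simple exactly until its two ends pass each other, which gives the strip.

Fix $\xi$ behind a lift $\tilde\beta_j$. The lifts of the other two boundary curves joined to $\tilde\beta_j$ by seams form a sequence. Let $\gamma_r$, $r\in\mathbb Z$, be the corresponding deck transformations, oriented so that $\gamma_r^{-1}\tilde\beta_j=\gamma_{r+1}\tilde\beta_j$. The points $\xi'$ joined to $\xi$ by simple arcs homotopic to $\sigma$ fill the intervals between $\gamma_r^{-1}\xi$ and $\gamma_{r+1}\xi$. The complementary intervals on that side of $\tilde\beta_j$ run from $\gamma_r\xi$ to $\gamma_r^{-1}\xi$.

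Put $\xi=\infty$. If $\gamma_r$ covers $\beta_i$, its complementary interval is $\coth(l_i/2)$ times as long as the interval between its fixed points.

Integrate over one period of $\xi$. All geodesics crossing $\tilde\beta_j$ contribute $l_j$, and each simple arc is counted in both directions. We obtain
$$J_\sigma1=2\Big(l_j-\sum_{i\ne j}\coth(l_i/2)\,\pi_{ij}\Big).$$
Adding the six terms gives (6). ∎

### 4.3. The isolation formulas

Let $F$ be an admissible identity. Consider a 3-holed sphere with two boundary lengths $l,l'$ and a seam of length $d$ between them. Its third boundary length $z$ satisfies
$$\cosh(z/2)=\sinh(l/2)\sinh(l'/2)\cosh d-\cosh(l/2)\cosh(l'/2).$$
For $l,l'$ bounded below and $d$ large, we have $z=l+l'+2d+O(1)$, with bounded first derivatives.

Put $\varphi(l,l',d)=e^df(l,l',z)$ for large $d$, and extend it to all real $d$ by a smooth cutoff. By (1), for every $\eta>0$,
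$$|\varphi|+|\nabla\varphi|\le C_\eta\,e^{-l-l'}e^{\eta(l+l'+|d|)}. \tag{7}$$
Define
$$q_l(t)=\sum_{\lambda\in\Lambda}e^{-t_\lambda}\varphi(l,l_\lambda,t+t_\lambda),$$
$$k(t)=\sum_{\lambda,\lambda'\in\Lambda}e^{-t_\lambda-t_{\lambda'}}\varphi(l_\lambda,l_{\lambda'},t+t_\lambda+t_{\lambda'}).$$
The cutoff may depend on $l$ in the first formula, and is fixed once and for all in the second.

Call a $C^1$ function $w$ *subexponential* if $w$ and $w'$ are $O(e^{\eta|t|})$ for every $\eta>0$. By Lemma 4.1 and (7), the functions $q_l$ and $k$ are subexponential.

For a cap $Y$, let $\Theta(Y)$ be the sum of $F$ over all pieces of $Y$ other than $\partial Y$.

**Proposition 4.3.** *The following hold with an error $O(e^{-cR})$.*

*If $Z$ is a circle of length $l$,*
$$h(l)+\Theta(Y_1)+\Theta(Y_2)+l\,I_0k(R_1+R_2)=K(N_1+N_2). \tag{8}$$

*If $Z$ is a 3-holed sphere, and $\sigma$ has its ends on $\beta_{i(\sigma)}$ and $\beta_{j(\sigma)}$,*
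$$\begin{aligned}f(Z)&+\sum_i\big(h(l_i)+\Theta(Y_i)\big)+\sum_{i\ne j}I_{m_{ij}}q_{l_i}(R_j)\\&+\sum_\sigma J_\sigma k(R_{i(\sigma)}+R_{j(\sigma)})=K(N_1+N_2+N_3).\end{aligned} \tag{9}$$

*If $Z$ is a 1-holed torus and $h=f=0$,*
$$g(Z)+\Theta(Y_1)=K(N_1+1). \tag{10}$$

*Proof.* We must evaluate the sum over the crossing pieces. By Proposition 3.3, we may replace them by any subfamily containing all the direct ones. Direct pieces are 3-holed spheres, so (10) follows at once.

In the other two cases, consider the following pairs of geodesics in $\mathbb H^2$.

- (A) For a fixed lift of a seam, take the boundary geodesic at one end and a far axis behind the other end.
- (B) For a fixed lift of $\sigma$, take a far axis behind each end. When $Z$ is a circle, take a far axis on each side, modulo translation by $l$.

Suppose the pair and its common perpendicular project to an embedded barbell. Then they determine a crossing 3-holed sphere. Different pairs give different pieces, since the two loops are the two short boundary curves and the perpendicular is the seam between them.

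Every direct piece arises in this way. By Lemma 3.4, its seam is a simple arc which meets $Z$ in a single arc, or in a single point if $Z$ is a circle. A near loop is homotopic to some $\beta_i$. The far loop cannot lie in the corresponding cap $Y_i$, for then the whole piece would lie in $Y_i$.

The barbell is always embedded, except in case (B) when both ends of $\sigma$ lie on one boundary curve. In that case, suppose the pair of feet $(s,s')$ is at distance more than $Ce^{-R/2}$ from $\partial\Omega_\sigma$. If it lies inside $\Omega_\sigma$, the two lassos occupy disjoint sectors and the barbell is embedded. If it lies outside, the perpendicular crosses itself in the collar.

Consider case (A), with loop $\beta_i$ and a lasso $\lambda$ in $Y_j$ with foot $s$. By (5), the seam has length
$$d=R_j+t_\lambda+\delta_{m_{ij}}(s)+O(e^{-cR}),$$
and the piece contributes $e^{-d}\varphi(l_i,l_\lambda+O(e^{-cR}),d)$. The feet form an arithmetic progression with step $e^{-R_j}$. The factor $e^{-R_j}$ in $e^{-d}$ therefore turns the sum over feet into a Riemann sum for the $\lambda$-term of $I_{m_{ij}}q_{l_i}(R_j)$.

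In case (B), two applications of (5) give
$$d=R_i+R_j+t_\lambda+t_{\lambda'}+\delta_\sigma(s,s')+O(e^{-cR}).$$
We get a double Riemann sum for the $(\lambda,\lambda')$-term of $J_\sigma k(R_i+R_j)$. For the circle, we get that of $l\,I_0k(R_1+R_2)$.

There are four sources of error:

- the errors in the lengths;
- replacing Riemann sums by integrals;
- the strip of width $O(e^{-R/2})$ about $\partial\Omega_\sigma$;
- replacing $\Lambda_R$ by $\Lambda$.

By (7), Lemma 4.1 and the linear growth of the functions $\delta$, each is $O(e^{\eta R-cR})$ for every small $\eta$, with $c$ independent of $\eta$. ∎

## 5. Calculating the functions

### 5.1. Inverting the integrals

**Lemma 5.1.** *Let $m=0$ or $m\ge1$, and let $w$ be subexponential. If $I_mw(t)=O(e^{-ct})$ as $t\to+\infty$, then $w(t)=O(e^{-c't})$ for some $c'>0$.*

*Proof.* The operator $I_m$ is a convolution. It multiplies $e^{-\zeta t}$ by $M_m(\zeta)=\int e^{-(1+\zeta)\delta_m(s)}ds$. The beta integral and Heine's integral for the Legendre function $Q_\zeta$ [4, Ch. III] give
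$$M_0(\zeta)=\frac{2\sqrt\pi\,\Gamma(1+\zeta)}{\Gamma(\frac32+\zeta)},$$
$$M_m(\zeta)=M_0(\zeta)\,e^{-(1+\zeta)m}\,{}_2F_1\big(\tfrac12,1+\zeta;\tfrac32+\zeta;e^{-2m}\big)\qquad(m>0).$$

Let $|\operatorname{Re}\zeta|\le\frac12$ and $m\ge1$. Termwise comparison shows that the hypergeometric factor differs from $1$ by at most $(1-e^{-2m})^{-1/2}-1<\frac12$. So in both cases $1/M_m$ is holomorphic and $O((1+|\zeta|)^{1/2})$ on this strip.

Let $\psi_b$ be the Gaussian density of width $b\le1$. Fourier inversion and a shift of contour give
$$w*\psi_b=(I_mw)*\chi_b,\qquad |\chi_b(t)|\le Cb^{-2}e^{-|t|/2}.$$
We may assume $c\le\frac14$. Then $|w*\psi_b(t)|\le Cb^{-2}e^{-ct}$. On the other hand, $|w(t)-w*\psi_b(t)|\le C_\eta\,b\,e^{\eta t}$ for $t>0$. Take $b=e^{-ct/3}$ and $\eta$ small. ∎

### 5.2. Two caps glued along a curve

**Proposition 5.2.** *There are constants $k_1,k_0,K_1,K_0$ such that, as $t,n\to+\infty$,*
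$$k(t)=k_1t+k_0+O(e^{-ct}),\qquad K(n)=K_1n+K_0+O(n^{-c}).$$

*Proof.* Put $\kappa=I_0k$ and $\Delta_y\kappa(t)=\kappa(t+y)+\kappa(t-y)-2\kappa(t)$. Add the instances of (8) for $(N,N)$ and $(N',N')$, and subtract twice the instance for $(N,N')$. With $t=\log NN'$ and $y=\log(N/N')\in[-1,1]$, this gives
$$l\,\Delta_y\kappa(t-2\log l)=K(2N)+K(2N')-2K(N+N')+O(e^{-ct}). \tag{11}$$

Compare the cases $l=1$ and $l=e^{-1/2}$:
$$\Delta_y\kappa(t)=e^{-1/2}\Delta_y\kappa(t+1)+O(e^{-ct}).$$
The available pairs $(t,y)$ are $O(e^{-t/2})$-dense, and $\kappa$ is subexponential. So this relation holds for all large $t$ and all $|y|\le1$. Iterating it gives $\Delta_y\kappa(t)=O(e^{-ct})$. By (11),
$$K(2N)+K(2N')-2K(N+N')=O(N^{-c}). \tag{12}$$

We use an elementary fact. Suppose all symmetric second differences of a bounded function on an interval of reals or integers are at most $b$ in modulus. Then the function is within $b$ of its affine interpolant at the endpoints. To see this, subtract the interpolant and let $M$ be the supremum of the modulus. Reflecting the nearer endpoint in an arbitrary point gives $2M\le M+b$.

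Apply this fact to $\kappa$ on overlapping intervals $[t,t+2]$. Successive interpolants differ by $O(e^{-ct})$, so $\kappa$ is affine up to $O(e^{-ct})$. The operator $I_0$ is bijective on affine functions, so Lemma 5.1 gives the claim for $k$.

In the same way, apply the fact to $N\mapsto K(2N)$ on overlapping intervals $[N,2N]$. This gives the claim for even $n$. For odd $n$, use (12) with $N'=N+1$. ∎

The slope $k_1=k_1(F)$ depends linearly on $F$, and it vanishes if $f=0$.

### 5.3. The 3-holed sphere and the 1-holed torus

**Proposition 5.3.** *If $k_1(F)=0$, then $F=F_u$ with $u=-h/2l$.*

*Proof.* Formula (8) with $N_1=N_2$ gives
$$\Theta(Y(l,N))=K_1N+\tfrac12(K_0-h(l))-2k_0l+O(N^{-c}). \tag{13}$$
Substitute this in (9). The terms $J_\sigma k$ converge exponentially fast to $k_0J_\sigma1$. So $\sum_{i\ne j}I_{m_{ij}}q_{l_i}(R_j)$ is constant up to $O(e^{-cR})$.

Take $l_1=l_2=l$, and take $l_3$ so small that $m=m_{13}=m_{23}\ge1$. Varying $N_3$ alone gives
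$$I_mq_l(t)-I_mq_l(t')=O(e^{-ct})\qquad\text{for }|t-t'|\le1.$$
This holds first on an exponentially dense set, and then everywhere because $q_l$ is subexponential. So $I_mq_l$ converges exponentially fast. By Lemma 5.1, $q_l(t)$ converges exponentially fast to a limit $v(l)$.

Now take an arbitrary 3-holed sphere and let $R\to\infty$ in (9). Put $u(l)=v(l)+2k_0(1-\coth(l/2))$. By (6) and (13),
$$f(l_1,l_2,l_3)=-\tfrac12K_0-\tfrac12\sum_ih(l_i)-\sum_{i\ne j}u(l_i)\pi_{ij}.$$
By (4), this says
$$f(l_1,l_2,l_3)=\sum_i\big(u(l_i)\mathcal D_i-E(l_i)\big),\qquad E(l)=l\,u(l)+\tfrac12h(l)+\tfrac16K_0. \tag{14}$$

We let $x\to\infty$ in three ways, using that $f$ and $h$ tend to zero.

- At $(x,x,x)$, we have $\mathcal D_i\to0$. So (14) gives $xu(x)\to-K_0/6$, and hence $u(x)\to0$ and $E(x)\to0$.
- At $(l,x,x)$, we have $\mathcal D_1\to0$, while $\mathcal D_2$ and $\mathcal D_3$ stay bounded. So $E(l)=0$ for every $l$.
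- At $(1,1,x)$, we have $\mathcal D_1,\mathcal D_2\to0$ and $\mathcal D_3\sim x$. So $K_0=0$.

Thus $h=h_u$ and $f=f_u$.

By Proposition 2.2, $F-F_u=(0,0,g-g_u)$ is an admissible identity, and it has the same constants $K(n)$. For this identity, (13) reads $\Theta(Y)=K_1N+o(1)$. Formula (10) then gives $(g-g_u)(Z)=K_1$ for every 1-holed torus $Z$. By (1), this constant is zero. ∎

*Proof of Theorem 1.1.* The identity $F_0$ is admissible and nonzero, and it has $h=0$. Proposition 5.3 therefore shows that $k_1(F_0)\ne0$. Apply the same proposition to $F-aF_0$, where $a=k_1(F)/k_1(F_0)$. This proves the main statement and part 1.

If $f=0$, then $a=0$ and $f_u=0$. Since $f_u(l,l,l)=3u(l)\mathcal D(l,l,l)$, we get $u=0$. This proves part 2. ∎

### 5.4. Surfaces with boundary

*Proof of Theorem 1.3.* Let $u$ be smooth with compact support in $(0,\infty)$. Define $F_u'$ as in §2.2, using $\mathcal D'$ and $\mathcal R'$. By the hypotheses and part 2 of Lemma 2.1, $F_u'-F_u$ is an admissible identity. It has $h=0$ and sum zero, so it vanishes by Theorem 1.1.

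Given distinct $l_1,l_2,l_3$, choose $u$ with $u(l_1)=1$ and $u(l_2)=u(l_3)=0$. This gives $\mathcal D'=\mathcal D$ at $(l_1,l_2,l_3)$, and hence everywhere by continuity.

Let $Z$ be any 3-holed sphere, and form $X$ as in §3.1. Subtract the two versions of (3) on $Z\cup Y_3$:
$$\sum_\alpha(\mathcal R'-\mathcal R)(l_1,l_2,l(\alpha))=0.$$
The sum is over the 3-holed spheres in $Z\cup Y_3$ having $\beta_1$ and $\beta_2$ as boundary curves. All of them except $Z$ are crossing. None is direct, because by Lemma 3.4 a direct piece has a boundary curve inside a cap, and the third boundary curve of such a 3-holed sphere crosses $\beta_3$. By Proposition 3.3, their total contribution tends to zero as $R\to\infty$. So $\mathcal R'(l_1,l_2,l_3)=\mathcal R(l_1,l_2,l_3)$. ∎

## Appendix. The decomposition by first loops

*Proof of Theorem 1.2.* In the annulus cover of a closed geodesic of length $1$, consider a complete geodesic at distance $d>0$ from the core. It crosses itself exactly when $\sinh d\,\sinh\frac12<1$. Its innermost loop is then simple, is homotopic to the core, and contains the point nearest to the core.

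For the first metric, glue $Y(1,N)$ to $Y(1,N')$ along $\gamma$, where $N+N'=n$ and $|N-N'|\le1$. The collar of $\gamma$ has width at least $\log n-C$.

Fix a compact family of self-crossing geodesics in the annulus cover, with positive Liouville measure. Each of them runs in the collar for time at least $\log n-C$ before reaching its innermost loop. All vectors along this stretch lie in $U(\gamma)$. Hence $\mu(U(\gamma))\ge c\log n$.

For the second metric, extend $\gamma$ to a decomposition into 3-holed spheres, and give all its curves length $1$. Take $W$ to be the whole surface, and take as traps the lifts of figure-eight geodesics in these 3-holed spheres. Lemma 3.1 then holds with $\varrho=0$ and with constants independent of $n$. Only step (ii) of its proof is needed.

The ray of a vector in $U(\gamma)$ stays simple until it comes within a bounded distance of $\gamma$. Suppose this happens at a time in $[t,t+1]$. By Lemma 3.1, the base point lifts to one of $Ce^{(1-c)t}$ unit balls. For each base point, the direction lies in a set of measure $O(e^{-t})$. Hence
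$$\mu(U(\gamma))\le C\sum_{t\ge0}e^{-ct},$$
which is independent of $n$. ∎
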